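\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb{R}}}
\DeclareMathOperator{\vol}{Vol}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\title{Uniqueness and fractal dissipation for an intermittent dyadic model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Bianchi and Morandin showed that the forced dyadic model on a tree
  with repeated coefficients has a single constant solution of finite
  energy, whose scaling exponents are concave and whose dissipation is
  carried by a fractal set. We give a short, self-contained proof.
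  Uniqueness comes from Jensen's inequality applied directly to the
  equations, and holds for arbitrary positive coefficients under a
  weak growth condition. The dimension of the dissipation set comes
  from the law of large numbers. We also correct two points in the
  original summary statements.
\end{abstract}

\section{Introduction}

The model of Katz and Pavlovi\'c~\cite{KP} describes the turbulent
cascade by attaching an amplitude to each dyadic cube and letting
energy pass from a cube to its $N=2^d$ children. Bianchi and
Morandin~\cite{BM} weighted these $N$ interactions by positive numbers
$\delta_1,\dots,\delta_N$, the same at every node. This is the
\emph{repeated coefficients model}, or RCM. Under constant forcing it
has an equilibrium which is spatially intermittent as soon as the
weights are not all equal. Our purpose is to reach their conclusions
about this equilibrium by a simpler route.

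\paragraph{Constant solutions.}

Once the formula for the equilibrium is known, checking it and
computing its exponents are brief calculations, which we take
from~\cite{BM}. The substantial point is uniqueness. On a chain,
Cheskidov, Friedlander and Pavlovi\'c~\cite{CFP} solved the stationary
recursion and found that a logarithmic deviation from equilibrium is
multiplied by $-2$ at every step. On a tree there is one equation for
$N$ new unknowns, so the recursion cannot be solved in this way. Equal
weights were treated by Barbato, Bianchi, Flandoli and
Morandin~\cite{BBFM}.

The proof in~\cite{BM} passes to logarithmic multipliers and builds,
by a backward recursion and compactness, a solution for which they are
bounded. (For the RCM the explicit solution could also serve.) A
second solution is then compared with it along a branch chosen by
alternately minimizing and maximizing the deviation, and the
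deviations are summed in pairs. We know of no other proof for the RCM.
See~\cite{BF,CDF} for reviews of dyadic models, and~\cite{AA,TCA} for
trees with different couplings, which have many equilibria.

The factor $-2$ drives our proof too, but it enters through a single
inequality valid for any two solutions, Lemma~\ref{l:jensen}. This
lemma is the new ingredient of the paper. It needs no reference
solution, no bounds on multipliers and no choice of a branch.

\paragraph{Anomalous dissipation.}

In~\cite{BM} the dissipation is located by a large deviation estimate,
proved with Stirling's formula and a constrained maximization of
entropy, and the dimension is then quoted from a theorem of Olsen. All
of this can be bypassed, because the dissipation is the law of a
random branch with independent weights. The argument we use is
classical. It is Billingsley's method~\cite{Bil} for sets of the kind
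studied by Eggleston~\cite{Egg}, with the tilted measures familiar
from multifractal analysis~\cite{BMP,CM}. We give it in full.

\paragraph{Main results.}

The next two statements concern the physical parameters $d=3$ and
$\alpha=5/2$; general ones are treated in the body of the paper. The
notation is explained in Section~\ref{s:model}. In particular $\ell_s$
is the binary logarithm of the power mean of order $s$ of the weights.

\begin{thm}\label{t:main1}
The RCM has exactly one constant solution of finite energy. Its
structure function has exponents $\zeta_p=\min\{p,\xi_p\}$, where
\[
\xi_p=\frac p3+\frac p2(\ell_{3/2}-\ell_{p/2}),\qquad p\geq0.
\]
For equal weights $\ell$ is constant. Otherwise $\ell$ is strictly
increasing and has finite limits at $\pm\infty$, and $\xi$ is strictly
concave and has a linear asymptote. If
$\max_i\delta_i^{3/2}<\frac2N\sum_i\delta_i^{3/2}$, then $\xi$ and
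$\zeta$ are strictly increasing.

One always has $\zeta_p=\xi_p$ for $p\geq3$. This equality holds for
all $p\geq0$ if and only if $\ell_{3/2}-\ell_0\leq4/3$.
\end{thm}

Let $F_j$ be the fraction of the dissipation that occurs in the cube
$Q_j$.

\begin{thm}\label{t:main2}
If the weights are not all equal, there is a set
$\mathcal H\subset[0,1]^3$ with Hausdorff dimension smaller than $3$
for which
\begin{equation}\label{e:main2a}
\sum_{\substack{|j|=n\\Q_j\cap\mathcal H\neq\emptyset}}F_j=1,
\qquad
\sum_{\substack{|j|=n\\Q_j\cap\mathcal H=\emptyset}}F_j=0,
\qquad n\geq1.
\end{equation}
For every $\epsilon>0$ it has a subset $K$ such that
\begin{equation}\label{e:main2b}
\inf_{n\geq1}\sum_{\substack{|j|=n\\Q_j\cap K\neq\emptyset}}F_j\geq1-\epsilon,
\qquad
\lim_{n\to\infty}\vol\biggl(\bigcup_{\substack{|j|=n\\Q_j\cap K\neq\emptyset}}Q_j\biggr)=0.
\end{equation}
\end{thm}

These are Theorems~1.1 and~1.2 of~\cite{BM}, with two necessary
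corrections. First, the minimum with $p$ is omitted in Theorem~1.1
there, although it appears in the complete
version~\cite[Theorem~4.1]{BM}. Second, the volume limit is asserted
there for $\mathcal H$ itself, which contradicts~\eqref{e:main2a}. See
Remarks~\ref{r:min} and~\ref{r:volume}.

Section~\ref{s:model} collects the definitions.
Section~\ref{s:wellposed} proves uniqueness and existence.
Theorem~\ref{t:main1} is completed in Section~\ref{s:structure}, and
Theorem~\ref{t:main2} is proved in Section~\ref{s:fractal}.

\section{The model}\label{s:model}

We keep the setting and most of the notation of~\cite{BM}.

\subsection{Abstract model}

Let $J$ be the tree of finite words on $N=2^d$ letters, with root
$\emptyset$. A word $j$ has length $|j|$, parent $\bar\jmath$ and set
of children $\mathcal O_j$, and $k\leq j$ means that $k$ is an initial
segment of $j$. Given coefficients $c_j>0$ and a forcing $f>0$, the
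dynamics is
\[
v_j'=c_jv_{\bar\jmath}^2-v_j\sum_{k\in\mathcal O_j}c_kv_k,
\qquad j\in J,\qquad v_{\bar\emptyset}=f.
\]

\begin{defi}
A \emph{constant solution} is a family $(u_j)_{j\in J}$ of
non-negative numbers such that, with $u_{\bar\emptyset}=f$,
\begin{equation}\label{e:const}
c_ju_{\bar\jmath}^2=u_j\sum_{k\in\mathcal O_j}c_ku_k,\qquad j\in J.
\end{equation}
Its \emph{energy} is $\sum_ju_j^2$.
\end{defi}

By~\eqref{e:const}, $u_{\bar\jmath}>0$ implies $u_j>0$. Hence every
constant solution is strictly positive.

\begin{defi}
The model is an \emph{RCM} if $c_j=d_j2^{\alpha|j|}$, where
$\alpha>0$, $d_\emptyset=1$, and for each $j$ the list
$(d_k)_{k\in\mathcal O_j}$ is a permutation of
$(\delta_1,\dots,\delta_N)$. It is \emph{flat} if the $\delta_i$ are
all equal.
\end{defi}

For an RCM and $s\in\R$ we put
\[
\Lambda(s)\coloneqq\log_2\Bigl(\frac1N\sum_i\delta_i^s\Bigr),\qquad
\phi(s)\coloneqq\Lambda'(s),\qquad
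\ell_s\coloneqq\frac{\Lambda(s)}s\quad(s\neq0),
\]
together with $\ell_0\coloneqq\phi(0)$,
$\ell_{-\infty}\coloneqq\log_2\min_i\delta_i$ and
$\ell_\infty\coloneqq\log_2\max_i\delta_i$.

\subsection{Physical space}

The nodes label the half-open dyadic cubes: $Q_\emptyset=[0,1)^d$, and
the $Q_k$ with $k\in\mathcal O_j$ are obtained by bisecting the sides
of $Q_j$. For $x\in Q_\emptyset$, let $x_n$ be the node of length $n$
whose cube contains $x$.

One thinks of the $u_j$ as the wavelet coefficients of a velocity
field. Accordingly, for $p\geq1$ we write $u\in W^{s,p}$ if
\[
\sum_{j\in J}2^{(ps+pd/2-d)|j|}u_j^p<\infty,
\]
and $H^s\coloneqq W^{s,2}$, so that finite energy means $u\in H^0$.
For $0<s<1$ we write $u\in C^s$ if $2^{(s+d/2)|j|}u_j$ is bounded. As
in~\cite[Section~4]{BM}, the exponents of the structure function are
\emph{defined} in terms of the coefficients: for $p\geq0$,
\begin{equation}\label{e:zeta}
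\zeta_p\coloneqq\min\{p,\xi_p\},\qquad
\xi_p\coloneqq d-\frac{pd}2-\limsup_{n\to\infty}\frac1n\log_2\sum_{|j|=n}u_j^p.
\end{equation}

Finally, energy enters the subtree rooted at $j$ at rate
$2c_ju_{\bar\jmath}^2u_j$. Dividing by the rate at the root gives the
fraction of the dissipation assigned to $Q_j$,
\begin{equation}\label{e:F}
F_j\coloneqq\frac{c_ju_{\bar\jmath}^2u_j}{f^2u_\emptyset}.
\end{equation}

\section{Uniqueness, existence and regularity}\label{s:wellposed}

We begin with uniqueness, for which the structure of the RCM plays no
role.

\subsection{General coefficients}

Call a positive family $(y_j)_{j\in J}$ \emph{moderate} if
$\max_{|j|=n}y_j\leq\exp(o(2^n))$. The coefficients of an RCM are
moderate, and so is a positive element of any $H^s$, since both grow
at most exponentially in $|j|$.

\begin{thm}\label{t:unique}
If $(c_j)_{j\in J}$ is moderate, there is at most one moderate
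constant solution.
\end{thm}

The proof is an iteration of the following inequality.

\begin{lem}\label{l:jensen}
Let $u$ and $v$ be constant solutions, and set
\[
T_j(t)\coloneqq c_j\,u_{\bar\jmath}^{1+t}\,v_{\bar\jmath}^{1-t}\,u_j^{1/2-t}\,v_j^{1/2+t}.
\]
Then $T_j(-2t)\leq\sum_{k\in\mathcal O_j}T_k(t)$ for all $j\in J$ and
$|t|\geq1/2$.
\end{lem}

\begin{proof}
For these $t$ the function $z\mapsto z^{1/2+t}$ is convex on
$(0,\infty)$. Jensen's inequality at the points $v_k/u_k$, with
weights proportional to $c_ku_k$, and then~\eqref{e:const}, give
\begin{align*}
\sum_{k\in\mathcal O_j}c_ku_k^{1/2-t}v_k^{1/2+t}
&\geq\Bigl(\sum_{k\in\mathcal O_j}c_ku_k\Bigr)^{1/2-t}
     \Bigl(\sum_{k\in\mathcal O_j}c_kv_k\Bigr)^{1/2+t}\\
&=c_j\bigl(u_{\bar\jmath}^2/u_j\bigr)^{1/2-t}\bigl(v_{\bar\jmath}^2/v_j\bigr)^{1/2+t}.
\end{align*}
Multiply both sides by $u_j^{1+t}v_j^{1-t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unique}]
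Let $u$ and $v$ be moderate constant solutions and fix $j$. We have
$T_j(t)=T_j(0)a^t$, where $a=u_{\bar\jmath}v_j/(v_{\bar\jmath}u_j)$.
Applying the lemma $n$ times,
\[
T_j(0)\,a^{(-2)^n/2}
\leq\sum_{|k|=|j|+n}T_k(1/2)
=\sum_{|k|=|j|+n}c_ku_{\bar k}^{3/2}v_{\bar k}^{1/2}v_k
\leq\exp(o(2^n)),
\]
because $c$, $u$, $v$ are moderate and the sum has $N^{|j|+n}$ terms.
Large even $n$ give $a\leq1$, and large odd $n$ give $a\geq1$. Thus
$v_j/u_j=v_{\bar\jmath}/u_{\bar\jmath}$ for every $j$, and $u=v$
follows from $u_{\bar\emptyset}=v_{\bar\emptyset}$.
\end{proof}

\begin{remark}
The quantity $T_j(0)$ is, up to a factor $2$, the geometric mean of
the energy fluxes of $u$ and $v$ into $j$. When $u=v$ the lemma is an
equality, and expresses conservation of flux.
\end{remark}

\begin{remark}
Theorem~\ref{t:unique} contains~\cite[Theorem~3.2]{BM}, which assumes
that $\log d_j$ is bounded and that the solutions lie in some $H^s$.
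The condition $o(2^n)$ on the solutions cannot be relaxed to $O(2^n)$:
if $u$ solves~\eqref{e:const}, then so does
$u_j\lambda^{(-2)^{|j|+1}-1}$ for every $\lambda>0$.
\end{remark}

\subsection{Repeated coefficients}

In the rest of the paper the model is an RCM. Let
$q\coloneqq-\frac13(\alpha+d)-\frac12\ell_{3/2}$, or equivalently
\begin{equation}\label{e:q}
2^{\alpha+3q}\sum_i\delta_i^{3/2}=1.
\end{equation}

\begin{thm}\label{t:rcm}
The only moderate constant solution of the RCM is
\begin{equation}\label{e:u}
u_j=f\,2^{q(|j|+1)}\prod_{k\leq j}\sqrt{d_k},\qquad j\in J.
\end{equation}
For this solution
\begin{equation}\label{e:xi}
\xi_p=\frac p3\Bigl(\alpha-\frac d2\Bigr)+\frac p2(\ell_{3/2}-\ell_{p/2}),\qquad p\geq0,
\end{equation}
and $u\in W^{s,p}$ exactly when $s<\xi_p/p$. If $\alpha>d/2$, its
energy is finite.
\end{thm}

We first record the elementary properties of $\Lambda$ and $\ell$. Let
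$m$ be the number of maximal weights.

\begin{lem}\label{l:Lambda}
The number $\phi(s)$ is the mean of $\log_2\delta_i$ under the
probability $\pi_s(i)\coloneqq\delta_i^s/\sum_l\delta_l^s$. In the
flat case $\Lambda$ is linear and $\ell$ is constant. Otherwise
$\Lambda$ is strictly convex and $\ell$ is strictly increasing. In
both cases $\ell_s\to\ell_{\pm\infty}$ as $s\to\pm\infty$, and
$\Lambda(s)-s\ell_\infty\to\log_2m-d$ as $s\to\infty$.
\end{lem}

\begin{proof}
Differentiation shows that $\Lambda'$ is the stated mean and that
$\Lambda''$ is $\ln2$ times the corresponding variance, which vanishes
exactly in the flat case. As $\Lambda(0)=0$, the number $\ell_s$ is
the slope of the chord of $\Lambda$ between $0$ and $s$, which gives
its monotonicity. The limits at $+\infty$ follow from
\[
\Lambda(s)-s\ell_\infty=\log_2\sum_i\bigl(\delta_i/\max_l\delta_l\bigr)^s-d,
\]
and the limit at $-\infty$ from the same identity with the minimal
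weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rcm}]
Formula~\eqref{e:u} says that $u_j=2^q\sqrt{d_j}\,u_{\bar\jmath}$. So,
by~\eqref{e:q},
\begin{equation}\label{e:check}
u_j\sum_{k\in\mathcal O_j}c_ku_k
=2^{\alpha|j|+\alpha+q}u_j^2\sum_i\delta_i^{3/2}
=2^{\alpha|j|-2q}u_j^2
=c_ju_{\bar\jmath}^2.
\end{equation}
Hence $u$ is a constant solution. It grows at most exponentially, so
Theorem~\ref{t:unique} applies. Next,
$\sum_{k\in\mathcal O_j}u_k^p=2^{pq+d+\Lambda(p/2)}u_j^p$, and
therefore
\[
\sum_{|j|=n}u_j^p=u_\emptyset^p\,2^{n(pq+d+\Lambda(p/2))}.
\]
Inserting this in~\eqref{e:zeta} gives $\xi_p=-pq-pd/2-\Lambda(p/2)$,
which is~\eqref{e:xi}. The series defining $W^{s,p}$ becomes
$u_\emptyset^p\sum_n2^{n(ps-\xi_p)}$, and converges exactly when
$ps<\xi_p$. If $\alpha>d/2$, then $\xi_2>0$ because
$\ell_{3/2}\geq\ell_1$, so $u\in H^0$.
\end{proof}

\section{Structure function}\label{s:structure}

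From now on $u$ is the solution~\eqref{e:u}. Its exponent $\xi_p$ is a
linear function minus $\Lambda(p/2)$, so its shape can be read from
Lemma~\ref{l:Lambda}. Let
\[
h\coloneqq\frac13\Bigl(\alpha-\frac d2\Bigr)-\frac12(\ell_\infty-\ell_{3/2}).
\]

\begin{thm}\label{t:structure}
The function $\xi$ is smooth and concave, strictly so unless the model
is flat. It satisfies $\xi_0=0$, $\xi_3=\alpha-d/2$ and $\xi'\geq h$,
and has the asymptote $hp+d-\log_2m$.

If $0<h<1$, then $u$ has finite energy and belongs to $C^s$ exactly
when $s\leq h$. In this case $\zeta$ is continuous, concave and
strictly increasing, with the same asymptote as $\xi$.
\end{thm}

\begin{proof}
The values at $0$ and $3$ are given by~\eqref{e:xi}, which can also be
written as
\[
\xi_p=hp-\Bigl(\Lambda(p/2)-\frac p2\ell_\infty\Bigr).
\]
Lemma~\ref{l:Lambda} now gives the concavity, the asymptote, and
$\xi_p'=h+\frac12(\ell_\infty-\phi(p/2))\geq h$.

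If $h>0$, then $\alpha>d/2$, so the energy is finite. Moreover $\zeta$
is then the minimum of two continuous, concave, strictly increasing
functions. If $h<1$, then $\zeta_p=\xi_p$ for large $p$. The claim
about $C^s$ follows from
\[
\max_{|j|=n}u_j=u_\emptyset2^{n(q+\ell_\infty/2)}=u_\emptyset2^{-n(h+d/2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main1}]
Here $\alpha-d/2=1$, and
\[
3h=1-\log_2\frac{\max_i\delta_i^{3/2}}{\frac1N\sum_i\delta_i^{3/2}}.
\]
So the hypothesis on the largest weight means $h>0$, and the first
part of the statement follows from Theorems~\ref{t:rcm}
and~\ref{t:structure} and Lemma~\ref{l:Lambda}. For $p\geq3$ we have
$\xi_p\leq p/3$, since $\ell$ is non-decreasing. Finally, as $\xi$ is
concave and $\xi_0=0$, the bound $\xi_p\leq p$ holds for all $p\geq0$
if and only if $\xi_0'=\frac13+\frac12(\ell_{3/2}-\ell_0)\leq1$.
\end{proof}

\begin{remark}\label{r:min}
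The minimum with $p$ cannot be dropped, even when $h>0$. Take seven
weights equal to $1$ and one equal to $2^{-16}$. The ratio in the last
display is less than $8/7$, while $\ell_0=-2$ and
$\ell_{3/2}>\frac23\log_2\frac78>-\frac13$. Thus $\zeta_p=p<\xi_p$ for
small $p>0$.
\end{remark}

\section{Fractality}\label{s:fractal}

We now identify the dissipation with the law of a random point. Fix
$s\in\R$ and descend from the root, choosing each child $k$ of the
current node with probability $d_k^s/\sum_i\delta_i^s$. The closures
of the cubes visited shrink to a point, whose law we call $\mu_s$. The
point lies in all the half-open cubes visited, unless in some
coordinate the upper half is chosen from some step on, and this event
has probability zero. Hence, for $|j|=n\geq1$,
\begin{equation}\label{e:mu}
\mu_s(Q_j)=2^{-n(d+\Lambda(s)-s\sigma_j)},
\qquad\text{where}\quad
\sigma_j\coloneqq\frac1n\sum_{k\leq j}\log_2d_k.
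\end{equation}
By~\eqref{e:F} and~\eqref{e:check}, and since
$\alpha+3q=-d-\Lambda(3/2)$,
\begin{equation}\label{e:Fmu}
F_j=2^{\alpha n}(u_j/u_\emptyset)^3=2^{n(\alpha+3q+3\sigma_j/2)}=\mu_{3/2}(Q_j).
\end{equation}
Only $s=3/2$ is needed for Theorem~\ref{t:main2}, but the proof is the
same for all $s$.

\begin{thm}\label{t:dim}
For $s\in\R$, the set
$E_s\coloneqq\{x\in Q_\emptyset:\sigma_{x_n}\to\phi(s)\}$ has full
$\mu_s$-measure and Hausdorff dimension
\[
D(s)\coloneqq d+\Lambda(s)-s\phi(s).
\]
For every $\epsilon>0$ there is a Borel set $K\subset E_s$ with
$\mu_s(K)\geq1-\epsilon$ which, for all large $n$, meets at most
$2^{n(D(s)+\epsilon)}$ cubes of generation $n$.
\end{thm}

\begin{proof}
Every node offers the same list of weights. So under $\mu_s$ the
variables $\log_2d_{x_n}$, $n\geq1$, are independent and identically
distributed, with mean $\phi(s)$. The strong law of large numbers
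gives $\mu_s(E_s)=1$.

Write $D=D(s)$, and note that $D=-\sum_i\pi_s(i)\log_2\pi_s(i)>0$. We
may assume $\epsilon<\min\{1,D\}$. Let $K_M$ be the set of $x\in E_s$
such that
\begin{equation}\label{e:typical}
2^{-n(D+\epsilon)}\leq\mu_s(Q_{x_n})\leq2^{-n(D-\epsilon)}
\qquad\text{for all }n\geq M.
\end{equation}
By~\eqref{e:mu}, these Borel sets increase to $E_s$ as $M\to\infty$.

Since the total mass is $1$, the left inequality in~\eqref{e:typical}
shows that $K_M$ meets at most $2^{n(D+\epsilon)}$ cubes of each
generation $n\geq M$. Thus $\dim K_M\leq D+\epsilon$, and the
countable union $E_s$ obeys the same bound. Now fix $M$ with
$\mu_s(K_M)\geq1-\epsilon$, and take $K=K_M$.

A ball of diameter $r\in(2^{-n-1},2^{-n}]$, with $n\geq M$, meets at
most $N$ cubes of generation $n$. By the right inequality
in~\eqref{e:typical}, its intersection with $K$ has mass at most
$N(2r)^{D-\epsilon}$. So any cover of $K$ by balls of diameters
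$r_i\leq2^{-M}$ satisfies
$N\sum_i(2r_i)^{D-\epsilon}\geq1-\epsilon$, and
$\dim E_s\geq\dim K\geq D-\epsilon$. As $\epsilon$ can be arbitrarily
small, $\dim E_s=D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main2}]
The argument works for all $d$ and $\alpha$. Let
$\mathcal H\coloneqq E_{3/2}$. Its dimension is
\begin{equation}\label{e:Delta}
\Delta\coloneqq D(3/2)=d-\frac32\bigl(\phi(3/2)-\ell_{3/2}\bigr).
\end{equation}
As $\Lambda$ is strictly convex, its derivative $\phi(3/2)$ exceeds
the slope $\ell_{3/2}$ of its chord over $[0,3/2]$, so $\Delta<d$. The
identities~\eqref{e:main2a} follow from~\eqref{e:Fmu} and
$\mu_{3/2}(\mathcal H)=1$.

For~\eqref{e:main2b} we may assume $\epsilon<d-\Delta$. Take $K$ from
Theorem~\ref{t:dim}. The cubes of generation $n$ that meet $K$ have
total mass at least $\mu_{3/2}(K)\geq1-\epsilon$, and for large $n$
their total volume is at most $2^{-n(d-\Delta-\epsilon)}$.
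\end{proof}

\begin{remark}\label{r:volume}
Every $F_j$ is strictly positive. A set satisfying~\eqref{e:main2a}
must therefore meet every dyadic cube, and the cubes of generation $n$
that meet it have total volume $1$. So no set satisfies all the
conditions printed in~\cite[Theorem~1.2]{BM}. For the same reason
\eqref{e:main2b} is impossible with $\epsilon=0$.
\end{remark}

\begin{remark}
The precise versions of that theorem, in Section~5 of~\cite{BM}, are
not affected, and they too follow from Theorem~\ref{t:dim}. Almost
sure convergence implies convergence in probability, so for every
neighbourhood $B$ of $\phi(3/2)$,
\[
\sum_{|j|=n,\ \sigma_j\in B}F_j=\mu_{3/2}\{x:\sigma_{x_n}\in B\}\longrightarrow1.
\]
This is~\cite[Theorem~5.3]{BM}. The value~\eqref{e:Delta} is the
dimension of the dissipation set found in~\cite[Theorem~5.7]{BM}. In
the non-flat case $a=\phi(s)$ runs through
$(\ell_{-\infty},\ell_\infty)$, and $D(s)$ is the spectrum
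$\mathcal D(a)$ defined there on this interval.
\end{remark}

\end{document}
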